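\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\ka}{\mathfrak k}
\newcommand{\me}{\mathfrak m}
\newcommand{\bbk}{\Bbbk}
\newcommand{\md}{/\!\!/}
\newcommand{\bp}{\mathbf p}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\sfr}{\mathsf R}
\newcommand{\ctc}{\textsf{C2C}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pf}{Pf}
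\DeclareMathOperator{\Mat}{Mat}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[When do covariants suffice?]{Semi-direct products of Lie algebras:\\ when do covariants suffice?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple group, $V$ a $G$-module, and $\q=\g\ltimes V^*$. For toral generic stabilisers, Panyushev and Yakimova described the symmetric invariants of $\q$ by means of covariants $V\to\g$, assuming a codimension-$2$ condition and an identity for the degrees. We replace these assumptions with a necessary and sufficient criterion that applies to every $V$. If $G$ is simple and the generic stabiliser is toral, we prove that their description holds with no further hypothesis. For semisimple $G$, we disprove the general statement that they hoped for. We also show that the algebra of symmetric invariants need not be finitely generated, even if the generic isotropy group is a torus.
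\end{abstract}
\maketitle

\section*{Introduction}

\noindent
For a non-reductive connected group $Q$ with Lie algebra $\q$, there is no general description of the algebra of symmetric invariants $\bbk[\q^*]^Q$. By Duflo's theorem, this algebra is isomorphic to the centre of the enveloping algebra of $\q$. In this article, we study how far it is governed by covariants when $\q$ is a semi-direct product. We work over an algebraically closed field $\bbk$ of characteristic zero.

Let $G$ be connected and semisimple, $V$ a finite-dimensional $G$-module, $Q=G\ltimes V^*$, and $\q=\g\ltimes V^*$. Let $H$ be a generic isotropy group for $(G:V)$, $\h$ its Lie algebra, and $l=\dim\h$. The graded $\bbk[V]$-module
\[
K=\{F\in\Mor(V,\g)\mid F(v){\cdot}v=0\ \text{ for all } v\in V\}
\]
has rank $l$. Each $F\in K$ defines a function $\hat F(\xi,v)=\langle F(v),\xi\rangle$ on $\q^*=\g^*\oplus V$, which is invariant under the unipotent radical $R_u(Q)$. If $F$ is a \emph{covariant}, i.e., $F\in K^G$, then $\hat F$ is $Q$-invariant.

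The main result of Panyushev and Yakimova \cite[Theorems 3.3 and 3.6]{PY} has two hypotheses. The first is the codimension-$2$ condition (\ctc): the points of $V$ whose orbits have non-maximal dimension form a set of codimension at least $2$. The second is the existence of linearly independent homogeneous $F_1,\dots,F_l\in K$ with
\begin{equation}\label{eq:old}
\textstyle\sum_i\deg F_i+q(V\md G)=\dim V ,
\end{equation}
where $-q(V\md G)$ is the degree of the Poincar\'e series of $\bbk[V]^G$. They conclude that $K$ is free and $\bbk[\q^*]^{R_u(Q)}$ is a polynomial ring. If, in addition, $\h$ is toral, $\h^H=\h$, and $H$ lies in no proper normal subgroup, then $K$ has a basis of covariants $F_i$ and
\begin{equation}\label{eq:good}
\bbk[\q^*]^Q=\bbk[V]^G[\hat F_1,\dots,\hat F_l].
\end{equation}
They check the hypotheses for most items in their tables of representations with toral $\h$. For two series of $SL_n$-modules, the result for even $n$ is only announced, and three representations are left open. They also state, as their main hope, the following assertion.
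\begin{itemize}
\item[\sf (H)] \emph{If $K$ is generated by $K^G$, then $\bbk[\q^*]^Q$ is generated by $\bbk[V]^G$ and $\{\hat F\mid F\in K^G\}$.}
\end{itemize}
For simple $G$, the question of when $\bbk[\q^*]^Q$ is a polynomial ring was raised in \cite{Y}. It has been answered outside type {\sf A} \cite{exc,SpSpin}, while in type {\sf A} only particular families have been treated.

We obtain three results. First, we drop \ctc\ and prove a converse. For \emph{every} $V$, the ring $\bbk[\q^*]^{R_u(Q)}$ is polynomial if and only if $K$ is free, and this holds if and only if \eqref{eq:old} can be satisfied after adding an explicit correction term. In this case $\bbk[\q^*]^Q\simeq\bbk[V\oplus E^*]^G$ for an $l$-dimensional $G$-module $E$, whatever $\h$ is (Theorem~\ref{thm:free}). If $\h$ is toral and \ctc\ holds, then \eqref{eq:old} is also necessary for $\bbk[\q^*]^Q$ to be polynomial (Theorem~\ref{thm:converse}).

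Second, if $G$ is simple and $\h$ is toral, then \eqref{eq:good} \emph{always} holds (Theorem~\ref{thm:simple}). Hence $\bbk[\q^*]^Q$ is polynomial exactly when $\bbk[V]^G$ is. The proof settles all the remaining items in the tables of \cite{PY}.

Third, this does not extend to semisimple groups, and {\sf (H)} is false. It fails for an $80$-dimensional module over $SL_4^2\times SL_5^2$ that satisfies all the above hypotheses except \eqref{eq:old} (Theorem~\ref{thm:hope}). There is also a module such that $H$ is a torus, $\bbk[V]^G$ is polynomial, $K$ is generated by covariants, and $\bbk[\q^*]^Q$ is \emph{not finitely generated} (Theorem~\ref{thm:infinite}). For nilpotent Lie algebras, failure of finite generation is a classical consequence of Nagata's example \cite[4.9.20]{Di}. Our last module does not satisfy \ctc, and we do not know whether \ctc\ forces finite generation when $G$ is semisimple and $\h$ is toral.

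Section~\ref{s:prelim} contains two preparatory lemmas, and the general criteria are proved in Section~\ref{s:free}. In Section~\ref{s:simple}, we construct the missing covariants; their degrees are collected in Appendix~\ref{s:table}. The counterexamples occupy Sections~\ref{s:bad1} and~\ref{s:bad2}.

\underline{\sl Notation.} An open subset is \emph{big} if its complement contains no divisors. We write $\pi:V\to V\md G$ for the quotient morphism, $\g_v$ for the stabiliser of $v$, and $\sfr_n$ for the simple $SL_2$-module of dimension $n+1$. The adjugate of a square matrix $A$ is $A^*$. Unless stated otherwise, $G$ is connected and semisimple.

\section{Preliminaries}\label{s:prelim}

\noindent
The $R_u(Q)$-orbits in $\q^*$ are the affine subspaces $(\xi+\g_v^\perp,v)$. Set $\cP=\bbk[\q^*]^{R_u(Q)}$, so that $\bbk[\q^*]^Q=\cP^G$. The algebra $\cP$ is bi-graded. Its components of degree $0$ and $1$ with respect to $\g$ are $\bbk[V]$ and $\{\hat F\mid F\in K\}\simeq K$, see \cite[Section 3]{PY}.

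The rational map $v\mapsto\g_v$ from $V$ to a Grassmannian is regular on a big open subset. Hence there are a big open $\Omega\subset V$ and a vector subbundle $\cK\subset\g\times\Omega$ such that $\cK_v=\g_v$ for generic $v$.

\begin{lm}\label{lm:bundle}
For any such $\Omega$, the module $K$ is the module of sections of $\cK$. The projection $\g^*\times\Omega\to\cK^*$ identifies $\cP$ with the ring of regular functions on the total space of $\cK^*$.
\end{lm}
\begin{proof}
A morphism $F$ lies in $K$ if and only if $F(v)\in\g_v$ for generic $v$. A polynomial lies in $\cP$ if and only if it is constant along $\g_v^\perp$ for generic $v$. By continuity, these conditions mean that $F(v)\in\cK_v$, respectively that the polynomial is constant along $\cK_v^\perp$, for all $v\in\Omega$. Finally, regular functions on $\Omega$ and $\g^*\times\Omega$ extend to $V$ and $\q^*$.
\end{proof}

Since $G$ has no characters, every $G$-stable prime divisor $D\subset V$ is defined by an irreducible $f\in\bbk[V]^G$. Then $\bbk[D]^G=\bbk[V]^G/(f)$, so $\pi(D)$ is a divisor and $D=\pi^{-1}(\pi(D))$. In particular,
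\begin{equation}\label{eq:big}
\text{a $G$-stable open $\Omega\subset V$ is big if $\pi(\Omega)$ contains a big open subset of $V\md G$.}
\end{equation}

Set $m=\dim\g-l$ and $d=\dim V\md G=\dim V-m$. The maps $\g\to V$, $x\mapsto x{\cdot}v$, form a matrix $\phi$ of linear forms on $V$, of generic rank $m$. Let $\bp$ be the greatest common divisor of its minors of order $m$. Thus \ctc\ means that $\deg\bp=0$. The next lemma is a version of Knop's construction \cite{Kn} that keeps track of $\bp$.

\begin{lm}\label{lm:knop}
There is a homogeneous $c\in\Mor(V,\wedge^l\g)$ with coprime components such that $c(v)$ spans $\wedge^l\g_v$ for generic $v$. Its degree is $\dim V-q(V\md G)-\deg\bp$.
\end{lm}
\begin{proof}
The matrix $\wedge^m\phi$ has rank one. Hence $\wedge^m\phi=\bp\cdot c\otimes\tau$, where
\[
c:V\to\wedge^m\g^*\simeq\wedge^l\g\quad\text{and}\quad\tau:V\to\wedge^mV\simeq\wedge^dV^*
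\]
are homogeneous and each has coprime components. For generic $v$, their values span $\wedge^l\g_v$ and $\wedge^d(\g{\cdot}v)^\perp$.

The ring $\bbk[V]^G$ is factorial and Cohen--Macaulay. Therefore its canonical module, which consists of the $d$-forms on the smooth locus of $V\md G$, has a free generator $\sigma$ of degree $q(V\md G)$. By \eqref{eq:big}, $\pi^*\sigma$ is a regular invariant form on $V$. Let $D=\{f=0\}$ be a $G$-stable prime divisor. At a generic point of $D$, we have $\mathrm df\ne0$ and the map $D\to\pi(D)$ is smooth, so $\pi$ is smooth there. Hence $\pi^*\sigma$ vanishes on no divisor, and it is a scalar multiple of $\tau$. Thus $\deg\tau=q(V\md G)-d$, and $\deg c=m-\deg\bp-\deg\tau$ is as claimed.
\end{proof}

\section{On the freeness of the module $K$}\label{s:free}

\noindent
In the first theorem, nothing is assumed about generic stabilisers or singular orbits.

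\begin{thm}\label{thm:free}
For any $G$-module $V$, the following conditions are equivalent:
\begin{itemize}
\item[\sf (a)] $\bbk[\q^*]^{R_u(Q)}$ is a polynomial ring;
\item[\sf (b)] $K$ is a free $\bbk[V]$-module;
\item[\sf (c)] there are homogeneous $F_1,\dots,F_l\in K$ whose values are linearly independent on a big open subset of $V$;
\item[\sf (d)] there are homogeneous $F_1,\dots,F_l\in K$, linearly independent over $\bbk[V]$, such that
\begin{equation}\label{eq:new}
\textstyle\sum_i\deg F_i+q(V\md G)+\deg\bp=\dim V .
\end{equation}
\end{itemize}
The families in {\sf (c)} and {\sf (d)} are exactly the homogeneous bases of $K$. If these conditions hold, then $K=\bbk[V]\otimes E$ for a graded $G$-submodule $E\subset K$. Here $E\simeq\h$ as an $H$-module, and
\[
\bbk[\q^*]^{R_u(Q)}\simeq\bbk[V\oplus E^*],\qquad \bbk[\q^*]^Q\simeq\bbk[V\oplus E^*]^G .
\]
\end{thm}
\begin{proof}
For homogeneous $F_1,\dots,F_l\in K$, we have $F_1\wedge\dots\wedge F_l=a\,c$ with $a\in\bbk[V]$, because the components of $c$ are coprime. By Lemma~\ref{lm:knop}, each of {\sf (c)} and {\sf (d)} says that $a\in\bbk^\times$.

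If {\sf (c)} holds, then the $F_i$ trivialise $\cK$ over a big open subset. By Lemma~\ref{lm:bundle}, they form a basis of $K$, and $\hat F_1,\dots,\hat F_l$ freely generate $\cP$ over $\bbk[V]$. This gives {\sf (a)}.

If {\sf (a)} holds, then $\cP$ has algebraically independent bi-homogeneous generators. Those of $\g$-degree $0$ generate $\bbk[V]$, and those of $\g$-degree $1$ form a basis of $K$ over $\bbk[V]$. This gives {\sf (b)}.

If {\sf (b)} holds, take any homogeneous basis $F_1,\dots,F_l$. Suppose that its values are dependent along a prime divisor $\{f=0\}$. Then $\sum a_iF_i=fF$, where $F\in\Mor(V,\g)$ and some $a_i\in\bbk[V]$ is not divisible by $f$. But $F\in K$, so $f$ divides every $a_i$. This contradiction gives {\sf (c)}.

Finally, let $E$ be a graded $G$-stable complement to $\bbk[V]_+K$ in $K$. A homogeneous basis of $E$ is a basis of $K$. The map $F\mapsto\hat F$ is equivariant, so $\cP\simeq\bbk[V]\otimes S(E)$ as a $G$-algebra. Evaluation at a generic $v$ is a $G_v$-equivariant isomorphism $E\to\g_v$.
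\end{proof}

For $\deg\bp=0$, the implications {\sf (d)}$\Rightarrow${\sf (a),(b),(c)} are \cite[Theorem 3.3]{PY}. Note that $E$ has to be chosen. An arbitrary homogeneous basis need not span a $G$-stable space, since one may add to $F_2$ a non-invariant multiple of $F_1$ when $\deg F_2>\deg F_1$.

\begin{cl}\label{cl:cov}
If $K$ has a basis of covariants $F_1,\dots,F_l$, then \eqref{eq:good} holds and $\q^*\md Q\simeq V\md G\times\mathbb A^l$. Such a basis exists in each of the following cases:
\begin{itemize}
\item[\sf (i)] $K$ is free and generated by $K^G$;
\item[\sf (ii)] $K$ is free, $\h$ is abelian, and $\h$ lies in no proper ideal of $\g$;
\item[\sf (iii)] $K$ is free, $\h^H=\h$, and $H$ lies in no proper normal subgroup of $G$;
\item[\sf (iv)] $l\le1$.
\end{itemize}
In particular, {\sf (H)} is true whenever $K$ is free.
\end{cl}
\begin{proof}
If $K$ is free, then it has a basis of covariants if and only if $G$ acts trivially on $E\simeq K/\bbk[V]_+K$. This gives the first assertion and {\sf (i)}. In {\sf (ii)} and {\sf (iii)}, the isomorphism $E\simeq\h$ shows that $\h$, respectively $H$, acts trivially on $E$. Hence so does $G$. If $l=1$, then $c$ is a basis of $K$, and a one-dimensional $G$-module is trivial (cf.\ \cite[Proposition 2.3]{PY}).
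\end{proof}

One says that $\q$ satisfies the \emph{Kostant criterion} if $\bbk[\q^*]^Q$ is a polynomial ring and the differentials of its basic invariants are independent exactly at the regular points of $\q^*$.

\begin{thm}\label{thm:converse}
Suppose that $\h$ is toral and \ctc\ holds. Then the following are equivalent:
\begin{itemize}
\item[\sf (a)] $\bbk[\q^*]^Q$ is a polynomial ring;
\item[\sf (b)] $\bbk[V]^G$ is a polynomial ring, and \eqref{eq:old} holds for some linearly independent homogeneous $F_1,\dots,F_l\in K^G$;
\item[\sf (c)] $\q$ satisfies the Kostant criterion.
\end{itemize}
\end{thm}
\begin{proof}
Assume {\sf (b)}. Then \eqref{eq:good} holds, and the degrees of the basic invariants add up to $\dim V+l$. Now {\sf (c)} follows from \cite[Theorem 1.2]{P07}, exactly as in the proof of \cite[Theorem 3.6]{PY}. Clearly {\sf (c)} implies {\sf (a)}.

Assume {\sf (a)}. There are $d+l$ bi-homogeneous basic invariants, and $d$ of them generate $\bbk[V]^G$. By \cite[Proposition 3.11]{Y16}, polynomiality implies that the restriction map $\bbk[\q^*]^Q\to S(\g_v)^{\g_v}=S(\g_v)$ is onto for generic $v$. Hence the other $l$ basic invariants have $\g$-degree $1$. Write them as $\hat F_1,\dots,\hat F_l$ with $F_i\in K^G$. By Theorem~\ref{thm:free}, it suffices to show that the values of the $F_i$ are independent at some point of every $G$-stable prime divisor $D=\{f=0\}$.

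An invariant vanishing on $\g^*\times D$ is divisible by $f$. Therefore the map $\g^*\times D\to\pi(D)\times\mathbb A^l$ given by $\pi$ and the $\hat F_i$ is dominant. A generic fibre of $D\to\pi(D)$ has pure dimension $m$. By \ctc, finitely many orbits $G{\cdot}y_j$ form a dense subset of this fibre. The image of $\g^*\times G{\cdot}y_j$ in $\mathbb A^l$ is a linear subspace, whose dimension is the rank of $F_1(y_j),\dots,F_l(y_j)$. By dominance, one of these subspaces is $\mathbb A^l$.
\end{proof}

The last step can also be deduced from the degree formula of Joseph and Shafrir \cite{JS}. All instances of \eqref{eq:old} known in \cite{PY} have abelian $\h$. Here is one that does not.

\begin{ex}
Let $\mathfrak{so}_3\times\mathfrak{sl}_3$ act on $\Mat_3$ by $(x,y){\cdot}A=yA-Ax$. Then $\h\simeq\mathfrak{so}_3$ and $\bbk[V]^G=\bbk[\det]$. Write $x$ as the cross product with a vector $\bar x(A)$. The map $y=AxA^{-1}$ is polynomial if and only if $x$ preserves $\Ker A$ for generic singular $A$. This means that $\det A$ divides $A\bar x$, i.e., $\bar x=A^*w$ for a polynomial $w$. Hence $K$ has a basis of three quadratic maps, and \eqref{eq:old} reads $6+3=9$. Here $E$ is the standard $SL_3$-module.
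\end{ex}

\section{Constructing the missing covariants}\label{s:simple}

\begin{thm}\label{thm:simple}
Suppose that $G$ is simple and $\h$ is toral. Then $K$ has a basis of covariants $F_1,\dots,F_l$, and
\[
\bbk[\q^*]^{R_u(Q)}=\bbk[V][\hat F_1,\dots,\hat F_l],\qquad \bbk[\q^*]^Q=\bbk[V]^G[\hat F_1,\dots,\hat F_l].
\]
In particular, $\bbk[\q^*]^Q$ is a polynomial ring if and only if\/ $\bbk[V]^G$ is. The same holds for all representations of semisimple groups in \cite[Tables 1--4]{PY}, except for $(SL_n{\times}SL_n{\times}SL_2:\bbk^n{\otimes}\bbk^n{\otimes}\bbk^2)$ with $n\ge3$.
\end{thm}

The excluded series is a true exception: there $K$ is free with $E\simeq\sfr_{n-2}$ \cite[Example 5.1]{PY}.

\begin{proof}
By Corollary~\ref{cl:cov}, we may assume that $l\ge2$. Trivial summands of $V$ and automorphisms of $G$ do not affect the assertion. Up to these, Elashvili's classification \cite{El}, see also \cite[Appendix A]{PY}, leaves the following representations of simple groups. Here $U$ is the standard module.
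\begin{enumerate}
\item The adjoint representations.
\item $(SL_6:\wedge^3U\oplus\wedge^3U)$.
\item $(SL_n:S^2U\oplus\wedge^2U^*)$ and $(SL_n:S^2U\oplus\wedge^2U)$, where $n\ge4$.
\item $(SL_8:\wedge^3U\oplus U)$ and $(SL_8:\wedge^3U\oplus U^*)$.
\end{enumerate}
Case (1) and case (3) with odd $n$ are \cite[Examples 3.8, 6.1, 6.2]{PY}. In case (2), $V$ is the isotropy representation of the symmetric pair $(\mathsf E_6,SL_6{\times}SL_2)$, whose generic stabiliser lies in $\mathfrak{sl}_6$. Thus $SL_6$ and $SL_6{\times}SL_2$ have the same module $K$, and \cite[Theorem 5.8]{P07} provides a basis of covariants. The items of the tables with non-simple $G$ and $l\ge2$ are covered by that theorem and by \cite[Sections 5, 6]{PY}, except for $Sp_4\times Spin_7$. The remaining cases are treated in the next three propositions.
\end{proof}

\begin{prop}\label{pr:even}
In case {\rm (3)} with $n=2k$, the module $K$ has a basis of covariants.
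\end{prop}
\begin{proof}
Elements of $V$ are pairs $(A,B)$ with $A^t=A$ and $B^t=-B$. For both modules, \ctc\ holds and $\dim V-q(V\md G)=2k^2-k$ \cite[Examples 4.6, 6.1, 6.2]{PY}. Put $X=AB$ for the first module and $X=BA^{-1}$ for the second. For generic $(A,B)$, the matrix $X$ has distinct nonzero eigenvalues, and its odd powers lie in the stabiliser. Hence $X^{-1},X,X^3,\dots,X^{2k-3}$ is a basis of the stabiliser. The map $B^\#=\Pf(B)B^{-1}$ is polynomial, of degree $k-1$.

For the first module, take $X,X^3,\dots,X^{2k-3}$ and $B^\#A^*=\Pf(B)\det(A)X^{-1}$. The sum of the degrees is $2(k-1)^2+(3k-2)=2k^2-k$.

For the second, take $AB^\#=\Pf(B)X^{-1}$ and the coefficients of $1,\lambda^2,\dots,\lambda^{2k-4}$ in
\[
B(A+\lambda B)^*=\det(A+\lambda B)\textstyle\sum_{j\ge0}(-\lambda)^jX^{j+1}.
\]
Since $\det(A+\lambda B)$ is even in $\lambda$, the coefficient of $\lambda^{2i}$ is $\det(A)X^{2i+1}$ plus a combination of lower odd powers. So these $k$ covariants lie in $K$ and are independent. The sum of the degrees is $k+2k(k-1)=2k^2-k$. In both cases, Theorem~\ref{thm:free} applies.
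\end{proof}

The $k-1$ covariants not involving $B^\#$ are those of \cite{PY}, where the result was announced. The next two propositions concern the three representations left open there.

\begin{prop}\label{pr:sl8}
Let $G=SL_8$ and $V=\wedge^3U\oplus U'$. Then \ctc\ holds and $K$ has a basis of covariants. Their bi-degrees are $(5,1),(18,2)$ if $U'=U$, and $(11,1),(14,2)$ if $U'=U^*$.
\end{prop}
\begin{proof}
Take $U=\mathfrak{sl}_3$, identified with its dual via the trace form, and let $\omega\in\wedge^3U$ be the trivector $\tr(x[y,z])$. The orbit $GL(U){\cdot}\omega$ is the complement of an irreducible hypersurface $D$, and the stabiliser of $\omega$ in $\mathfrak{gl}(U)$ is $\ad\mathfrak{sl}_3$ \cite{SK}.

Write $U=\ka\oplus\me$, with $\ka$ skew-symmetric and $\me$ symmetric. Then $\omega=\omega_0+\omega'$, where $\omega_0\in\ka\otimes\wedge^2\me$ and $0\neq\omega'\in\wedge^3\ka$. Set $\omega_t=\omega_0+t\omega'$. Let $g_s$ act by $s^2$ on $\ka$ and by $s^{-1}$ on $\me$. Then $\det g_s=s$ and $g_s\omega=\omega_{s^6}$. By Schur's lemma, an element of $GL(U)$ fixing $\omega$ is a scalar multiple of an automorphism of $\mathfrak{sl}_3$. Hence
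\begin{equation}\label{eq:stab}
GL(U)_\omega=\mu_3\times\mathrm{Aut}(\mathfrak{sl}_3)=PSL_3\cdot\{g_s\mid s^6=1\}.
\end{equation}

We claim that
\begin{equation}\label{eq:trans}
\mathfrak{gl}(U){\cdot}\omega_0\oplus\bbk\omega'=\wedge^3U .
\end{equation}
Project the equality $\mathfrak{gl}(U){\cdot}\omega=\wedge^3U$ to $\ka\otimes\wedge^2\me$ and to $\wedge^3\me$. This shows that these two spaces equal $(\mathfrak{gl}(\ka)\oplus\mathfrak{gl}(\me)){\cdot}\omega_0$ and $\Hom(\ka,\me){\cdot}\omega_0$. It remains to consider the map $\Hom(\me,\ka)\to\wedge^2\ka\otimes\me$, $b\mapsto b{\cdot}\omega_0$. Both sides are isomorphic to $\ka\otimes\me=\sfr_2\otimes\sfr_4$. The map is a nonzero multiple of $\sum\ad e_i\otimes\ad e_i$, where $\{e_i\}$ is an orthonormal basis of $\ka$. Its eigenvalues on the summands $\sfr_j$, $j=2,4,6$, are proportional to the differences of Casimir eigenvalues $j(j+2)-8-24$. These are nonzero, and \eqref{eq:trans} follows.

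Let a bar denote the traceless part of a matrix. For $u\in U'$, put $\Phi_1(u)=\ad u$ and $\Phi_2(u)=\ad\overline{u^2}$. The operator $g_s$ commutes with $\ad\ka$. For $y\in\me$,
\[
g_s(\ad y)g_s^{-1}=s^{-3}\rho(y)+s^3\rho'(y),
\]
where $\rho(y)\in\Hom(\ka,\me)$ and $\rho'(y)\in\Hom(\me,\ka)$ are the two blocks of $\ad y$. Write $u=x+y$ with $x\in\ka$, $y\in\me$. Then $g_s^{-1}u$ equals $s^{-2}x+sy$ if $U'=U$, and $s^2x+s^{-1}y$ if $U'=U^*$. Also $\overline{x^2},\overline{y^2}\in\me$ and $xy+yx\in\ka$. Substituting, we find that $s^{a_i}g_s\Phi_i(g_s^{-1}u)g_s^{-1}$ is a polynomial in $s^6$, for the following exponents and with the following constant terms:
\[
\begin{array}{c|cc|cc}
U'&a_1&a_2&i=1&i=2\\ \hline
U&2&7&\ad x+\rho(y)&\rho(\overline{x^2})\rule{0pt}{14pt}\\
U^*&4&5&\rho(y)&\rho(\overline{y^2})
\end{array}
\]
In view of \eqref{eq:stab}, the formula
\[
F_i(g\omega,gu)=(\det g)^{a_i}g\,\Phi_i(u)g^{-1},\qquad g\in GL(U),
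\]
defines $G$-equivariant maps on $(\wedge^3U\setminus D)\times U'$ with values in the stabilisers. These values are independent whenever $u$ is regular in $\mathfrak{sl}_3$, hence outside codimension $3$.

By \eqref{eq:trans}, $\omega_0\in D$ and the map $(g,t)\mapsto g\omega_t$ is smooth at $(1,0)$. Since $F_i(\omega_t,u)$ is polynomial in $t$, the map $F_i$ has no pole along $D\times U'$. Thus $F_i\in K^G$. The table shows that $F_1(\omega_0,u)$ and $F_2(\omega_0,u)$ are independent for generic $u$. So condition {\sf (c)} of Theorem~\ref{thm:free} holds. The bi-degrees are found by taking $g$ scalar.

By \eqref{eq:trans} and the equality $g_s\omega_0=\omega_0$, we have $\dim\g_{\omega_0}=8$. Hence $\g_{\omega_0}=\ad\ka\oplus\rho(\me)$, the limit of the $\g_{\omega_t}$. The stabiliser in this algebra of $x\in\ka\subset U$, or of $y\in\me\subset U^*$, has the dimension of the centraliser of $x$, or $y$, in $\mathfrak{sl}_3$. Generically this is $2$, so \ctc\ holds.
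\end{proof}

\begin{prop}\label{pr:spin}
Let $G=Sp_4\times Spin_7$ and $V=\Hom(\bbk^4,\Sigma)$, where $\Sigma$ is the spin module. Then \ctc\ holds and $K$ has a basis of covariants of degrees $6$ and $10$.
\end{prop}
\begin{proof}
Put $G'=Spin_7$. The ring $\bbk[V]^{G'}$ is freely generated by the entries of the Gram matrix $\Gamma$ of $M\in V$ and by the value $f$ of the Cayley $4$-form on the columns of $M$ \cite{Sch}. Hence $G'$ has finite generic isotropy groups. By Lemma~\ref{lm:knop}, the polynomial $\bp'$ attached to $(G':V)$ has degree $32-24=8$.

Let $J$ be the standard symplectic matrix and $X=J^{-1}\Gamma\in\mathfrak{sp}_4$. A pair $(x,y)\in\g$ stabilises $M$ if $yM=Mx$. Then $x$ preserves $\Gamma$, i.e., it commutes with $X$. If $X$ is regular, then $X$ and $X^*$ form a basis of its centraliser, and by \eqref{eq:big} this happens on a big open subset of $V$. Therefore $K$ is identified with the set of $x=\alpha X+\beta X^*$, where $\alpha,\beta\in\bbk[V]$, for which $yM=Mx$ has a polynomial solution $y$.

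To find $y$, use the subalgebra $\mathfrak l=\mathfrak{so}_3\oplus\mathfrak{so}_4=(\mathfrak{sl}_2)^3$ of $\g'$. We have $\Sigma=\Mat_2\oplus\Mat_2$, with the form $\det z_1+\det z_2$ and the action
\[
(a,b,b'){\cdot}(z_1,z_2)=(az_1-z_1b,\ az_2-z_2b').
\]
For $\nu\in\Mat_2$ and an isomorphism $h:\bbk^4\to\Mat_2$, define $M_{\nu,h}(w)=(h(w),h(w)\nu)$. The map $(g,\nu,h)\mapsto gM_{\nu,h}$, where $g\in G'$, is smooth along $\nu=0$. Indeed, the maps from the first summand of $\Sigma$ to the second form the $\mathfrak l$-module $(\sfr_0+\sfr_2)\otimes\sfr_1\otimes\sfr_1$. Its two simple summands are obtained by varying $\nu$ and by applying $\g'/\mathfrak l$.

At $M_{\nu,h}$, the form $\Gamma$ corresponds under $h$ to $(1+\det\nu)\det$. Thus, near $\nu=0$, an operator $x$ preserving $\Gamma$ is a pair $(a,b)$ acting by $z\mapsto az-zb$, and the solution is
\begin{equation}\label{eq:lift}
y=(a,\ b,\ \nu^{-1}b\nu).
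\end{equation}
If $X=(a,b)$, then $X^*=r{\cdot}(a,-b)$, where $r=\det b-\det a$ and $r^2=\det\Gamma$. The first summand of $\Sigma$ is a Cayley $4$-plane, so for $\nu=0$ both $f$ and $r$ are nonzero multiples of $\det h$. Normalise $f$ so that $f=r$ there. Then $f=r$ whenever $\det\nu=0$, because the orbit of such a $\nu$ under the third $SL_2$ has $0$ in its closure. These points also have nontrivial stabilisers in $\g'$. By smoothness, their $G'$-translates are dense in the zero set of the irreducible polynomial $\delta=f^2-\det\Gamma$. Comparing degrees gives $\bp'=\delta$.

By Cramer's rule, $\delta y$ is polynomial for every $x=\alpha X+\beta X^*$. For $x=X$, formula \eqref{eq:lift} does have a pole, because $b/(1+\det\nu)$ is generically nonzero and does not depend on $\nu$. For $x=fX+X^*$ there is no pole, because the second component $(f-r)b$ vanishes on $\{\det\nu=0\}$. Hence $\alpha X+\beta X^*$ comes from $K$ if and only if $\delta$ divides $\alpha-\beta f$. So $fX+X^*$ and $\delta X$ give a basis of $K$, which is equivariant by the uniqueness of $y$. Finally, $q(V\md G)=4+4+8$, and \eqref{eq:new} yields $\deg\bp=0$.
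\end{proof}

\section{Semi-direct products with bad invariant-theoretic properties, I}\label{s:bad1}

\noindent
Fix $n\ge2$ and vector spaces with $\dim U_1=\dim U_2=n$ and $\dim W_1=\dim W_2=n+1$. Set
\[
G=SL(U_1){\times}SL(U_2){\times}SL(W_1){\times}SL(W_2),\quad V=\bigoplus_{i=1}^2\bigl(\Hom(U_1,W_i)\oplus\Hom(W_i,U_2)\bigr).
\]
Write $v=(A',A'',B',B'')$, and put $A=A''A'$ and $B=B''B'$. Define $p_j$ and $C_j$ by
\[
\det(xA+yB)=\sum_{j=0}^np_jx^{n-j}y^j,\qquad (xA+yB)^*=\sum_{j=0}^{n-1}C_jx^{n-1-j}y^j ,
\]
with $C_{-1}=C_n=0$. The map $v\mapsto(A,B)$ is the quotient by $SL(W_1)\times SL(W_2)$. Hence $p_0,\dots,p_n$ freely generate $\bbk[V]^G$, see \cite[Example 5.1]{PY}.

Let $\mathcal N_n$ be the ring of invariants in $\bbk[p_0,\dots,p_n,u_0,\dots,u_n]$ for the Nagata action of $\mathbb G_a^2$,
\[
p_j\mapsto p_j,\qquad u_j\mapsto u_j+(\alpha+j\beta)p_j\qquad(\alpha,\beta\in\bbk).
\]

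\begin{thm}\label{thm:hope}
For this representation, the following hold.
\begin{itemize}
\item[\sf (i)] $H$ is a torus of dimension $n-1$ lying in no proper normal subgroup, and \ctc\ holds.
\item[\sf (ii)] $\bbk[V]$ is free over $\bbk[V]^G$, and $K\simeq\bbk[V]\otimes_{\bbk[V]^G}K^G$.
\item[\sf (iii)] $\bbk[\q^*]^Q\simeq\mathcal N_n$, and the degree in $\g$ corresponds to the degree in $u$.
\item[\sf (iv)] If $n\ge4$, then $\bbk[V]^G$ and $\{\hat F\mid F\in K^G\}$ do not generate $\bbk[\q^*]^Q$.
\end{itemize}
Thus {\sf (H)} is false.
\end{thm}
\begin{proof}
(i) Let $\Omega\subset V$ be the open subset defined by the following conditions:
\begin{itemize}
\item $A',B'$ are injective and $A'',B''$ are surjective;
\item at least two of the $p_j$ are nonzero;
\item $B$ is invertible and $B^{-1}A$ is non-derogatory, or the same holds with $A,B$ interchanged.
\end{itemize}
A map $U_1\to U_2$ of corank at most $1$ factors through $W_i$ as an injection followed by a surjection. Companion matrices therefore show that $\pi(\Omega)$ contains every $p$ having two nonzero coordinates and $(p_0,p_n)\ne(0,0)$. By \eqref{eq:big}, $\Omega$ is big.

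Let $v\in\Omega$, say with $X=B^{-1}A$ non-derogatory. We first show that $\dim\g_v\le n-1$. An element $(s_1,s_2,t_1,t_2)\in\g$ stabilises $v$ if and only if
\begin{equation}\label{eq:quiver}
t_1A'=A's_1,\quad s_2A''=A''t_1,\quad t_2B'=B's_1,\quad s_2B''=B''t_2 .
\end{equation}
Then $s_2=Bs_1B^{-1}$, and $s_1$ is a traceless element of the $n$-dimensional algebra $\bbk[X]$. If $s_1=0$, then $t_1$ lies in the line $\Hom(W_1/\Ima A',\Ker A'')$, and similarly for $t_2$. Since $B$ is invertible, the line for $t_2$ is spanned by an idempotent, so $t_2=0$. If $A$ is invertible, then also $t_1=0$, and the bound follows.

If $A$ is singular, then $\Ker A''=A'(\Ker A)$. For any element of $\g_v$, the equality $\tr t_1=\tr s_2+\tr(t_1|_{\Ker A''})$ shows that $s_1$ vanishes on the line $\Ker X$. Since $X$ is not nilpotent, this condition on $\bbk[X]$ is independent of $\tr s_1=0$. Hence $\dim\g_v\le(n-2)+1$.

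Next we describe $\g_v$. The definitions of $p_j$ and $C_j$ give
\[
C_jA+C_{j-1}B=p_jI,\qquad AC_j+BC_{j-1}=p_jI,\qquad \tr(C_jA)=(n-j)p_j .
\]
Let $\mathcal M$ be the vector bundle of rank $n-1$ over $\Omega$ with fibres
\[
\mathcal M_v=\{a\in\bbk^{n+1}\mid\textstyle\sum a_jp_j=\sum ja_jp_j=0\}.
\]
For $a\in\mathcal M_v$, put $Z_1=\sum a_jC_j$ and $Z_2=-\sum a_jC_{j-1}$. Then $Z_1A=Z_2B$, $AZ_1=BZ_2$, and $\tr(Z_1A)=0$. Consequently,
\[
\Psi(a)=(Z_1A,\ AZ_1,\ A'Z_1A'',\ B'Z_2B'')
\]
lies in $\g$ and satisfies \eqref{eq:quiver}. If $\Psi(a)=0$, then $Z_1=Z_2=0$, by the first condition defining $\Omega$. The matrices $C_0B,\dots,C_{n-1}B$ are polynomials in $X$ of degrees $n-1,\dots,0$, so they are independent. Hence $a=0$.

Thus $\dim\g_v=n-1$ on $\Omega$, which proves \ctc. Moreover, $\Psi:\mathcal M\to\cK$ is an isomorphism of $G$-bundles, where $G$ acts trivially on $\bbk^{n+1}$. For generic $v$, we have $W_1=\Ima A'\oplus\Ker A''$ and $W_2=\Ima B'\oplus\Ker B''$. It follows that $G_v\simeq\{g\in\bbk[X]\mid\det g=1\}$. This torus embeds in each simple factor of $G$.

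(ii) We show that the null-cone has codimension $n+1$. If all $p_j$ vanish, then Kronecker's normal form gives subspaces $Y_1\subset U_1$ and $Y_2\subset U_2$, of dimensions $s$ and $s-1$, such that $A(Y_1)+B(Y_1)\subset Y_2$. Put $t=n+1-s$. The pairs $(Y_1,Y_2)$ depend on $s(t-1)+(s-1)t=2st-(n+1)$ parameters.

Fix such a pair, and consider the locus where the composition $Y_1\to W_1\to U_2/Y_2$ vanishes. Its part where the first map has a $j$-dimensional kernel has codimension $j(t+j)+(s-j)t\ge st$. The same holds, independently, for $W_2$. So the null-cone has codimension at least $n+1$. Hence $p_0,\dots,p_n$ is a regular sequence, and $\bbk[V]$ is free over $\bbk[V]^G$.

By Lemma~\ref{lm:bundle} and (i), $K$ is the kernel of the map $\bbk[V]^{n+1}\to\bbk[V]^2$ with rows $(p_j)$ and $(jp_j)$. This map is defined over $\bbk[V]^G$, so flatness gives $K\simeq\bbk[V]\otimes_{\bbk[V]^G}K^G$.

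(iii) The bundle $\mathcal M^*$ is the quotient of $\bbk^{n+1}\times\Omega$ by the subbundle spanned by $(p_j)$ and $(jp_j)$. By Lemma~\ref{lm:bundle}, $\cP\simeq\bbk[V][u_0,\dots,u_n]^{\mathbb G_a^2}$. Now take $G$-invariants.

(iv) The ring $\mathcal N_n$ is graded by the degree in $u$ and by the degrees in the pairs $(p_j,u_j)$. A nonzero homogeneous element of degree $1$ in $u$ has the form $\mu\sum c_ju_j/p_j$. Here $\sum c_j=\sum jc_j=0$, and $\mu$ is a monomial in $p$ divisible by each $p_j$ with $c_j\ne0$. At least three $c_j$ are nonzero, so this element has degree at least $2$ in $p$. Consider the subalgebra generated by the elements of degree at most $1$ in $u$. Its nonzero homogeneous elements of degree $2$ in $u$ have degree at least $4$ in $p$. However,
\[
\Delta=\det\bigl(p_j,\ jp_j,\ j^2p_j,\ u_j,\ ju_j\bigr)_{j=0,\dots,4}
\]
has degree $2$ in $u$ and degree $3$ in $p$. It is invariant, because $\mathbb G_a^2$ acts by column operations. It is nonzero, because the coefficient of $p_0p_1p_2u_3u_4$ is a product of two Vandermonde determinants.
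\end{proof}

Determinants such as $\Delta$ are the generators that Castravet and Tevelev found for Nagata actions of $\mathbb G_a^2$ \cite{CT06}.

\section{Semi-direct products with bad invariant-theoretic properties, II}\label{s:bad2}

\noindent
We now realise certain multi-Rees algebras as algebras of symmetric invariants. They are of the same kind as the Cox rings of projectivised toric vector bundles, for which failure of finite generation was shown in \cite{GHPS}.

Let $G_0$ be semisimple, and let $V_0$ be a $G_0$-module whose module $K$ has a basis of covariants. Let $E$ be their linear span. Let $\{N_\sigma\}_{\sigma\in\cS}$ be a finite family of nontrivial $G_0$-modules. Define $L_\sigma\subset E^*$ by
\[
L_\sigma^\perp=\{F\in E\mid F(v_0){\cdot}N_\sigma=0\ \text{ for all } v_0\in V_0\}.
\]
We assume that
\begin{equation}\label{eq:line}
\{F\in E\mid F(v_0){\cdot}z\in\bbk z\}=L_\sigma^\perp\quad\text{for generic }(v_0,z)\in V_0\times N_\sigma .
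\end{equation}
Take vector spaces $W_\sigma$ with $\dim W_\sigma=\dim N_\sigma$, and set
\[
G=G_0\times\prod_\sigma SL(W_\sigma),\qquad V=V_0\oplus\bigoplus_\sigma\Hom(N_\sigma,W_\sigma).
\]
Write $v=(v_0,(A_\sigma))$ and $f_\sigma=\det A_\sigma$. Then $\bbk[V]^G=\bbk[V_0]^{G_0}[f_\sigma\mid\sigma\in\cS]$, and the generic isotropy groups for $(G:V)$ and $(G_0:V_0)$ are isomorphic.

For $P\in\bbk[E^*]$, let $\deg_\sigma P$ be the degree of $P(\eta+\lambda)$ with respect to $\lambda\in L_\sigma$, for generic $\eta\in E^*$. Define
\[
\cR=\bigoplus_{\mathbf m\in\mathbb N^{\cS}}\{P\in\bbk[E^*]\mid\deg_\sigma P\le m_\sigma\text{ for all }\sigma\}\cdot f^{\mathbf m},\qquad f^{\mathbf m}=\prod_\sigma f_\sigma^{m_\sigma}.
\]

\begin{prop}\label{pr:rees}
For $(G:V)$, the module $K$ is generated by covariants, and $\bbk[\q^*]^Q\simeq\bbk[V_0]^{G_0}\otimes\cR$.
\end{prop}
\begin{proof}
Every element of $K$ has the form $F^\sharp=(F,(A_\sigma FA_\sigma^{-1})_\sigma)$ with $F\in\bbk[V]\otimes E$. The map $F^\sharp$ is polynomial if and only if, for each $\sigma$, the operator $F$ preserves the line $\Ker A_\sigma$ at a generic point of $\{f_\sigma=0\}$. By \eqref{eq:line}, $K$ is therefore the kernel of
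\[
\bbk[V]\otimes E\longrightarrow\bigoplus_\sigma\bbk[V]/(f_\sigma)\otimes E/L_\sigma^\perp .
\]
This map is defined over $\bbk[f_\sigma\mid\sigma\in\cS]$. The ring $\bbk[V]$ is flat over this subring, because the $f_\sigma$ depend on disjoint sets of variables. Hence $K$ is generated by covariants.

Let $f=\prod f_\sigma$. The maps $F^\sharp$ with $F\in E$ trivialise $\cK$ over a big open subset of $\{f\ne0\}$. As in Lemma~\ref{lm:bundle}, we get $\cP[f^{-1}]=\bbk[V][f^{-1}]\otimes\bbk[E^*]$. Hence
\[
\bbk[\q^*]^Q[f^{-1}]=\bbk[V_0]^{G_0}[f_\sigma^{\pm1}\mid\sigma\in\cS]\otimes\bbk[E^*].
\]
Here $P\in\bbk[V_0]^{G_0}\otimes\bbk[E^*]$ is evaluated at $v_0$ and at the point $\eta\in E^*$ given by
\[
\eta(F)=\langle F(v_0),\xi_0\rangle+\sum_\sigma f_\sigma^{-1}\lambda_\sigma(F),\qquad\lambda_\sigma(F)=\tr\bigl(F(v_0)A_\sigma^*\xi_\sigma A_\sigma\bigr),
\]
where $\xi_0\in\g_0^*$ and $\xi_\sigma\in\mathfrak{sl}(W_\sigma)$. Note that $\lambda_\sigma\in L_\sigma$. The algebra $\bbk[\q^*]^Q$ is graded by the degrees in the $A_\sigma$, so it is spanned by those products $Pf^{\mathbf m}$ that have no poles. It remains to show that the order of the pole of $P$ along $\{f_\sigma=0\}$ is exactly $\deg_\sigma P$.

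At a generic point of this divisor, $A_\sigma^*\xi_\sigma A_\sigma=z\otimes\zeta$, where $z$ spans $\Ker A_\sigma$. As $\xi_\sigma$ varies, $\zeta$ runs over all linear forms vanishing on $z$. By \eqref{eq:line}, $\lambda_\sigma$ then runs over all of $L_\sigma$. By varying $\xi_0$, we can also make $\eta'=\eta-f_\sigma^{-1}\lambda_\sigma$ arbitrary. Thus $(v_0,\eta',\lambda_\sigma)$ maps the divisor dominantly to $V_0\times E^*\times L_\sigma$. So the leading coefficient in the expansion of $P(v_0,\eta'+f_\sigma^{-1}\lambda_\sigma)$ in powers of $f_\sigma^{-1}$ does not vanish on the divisor.
\end{proof}

\begin{ex}
Let $G_0$ be simple of rank $l$, let $V_0=\g_0$, and take a single nontrivial module $N$, of dimension $r$. Then \eqref{eq:line} holds with $L=E^*$. Hence $K$ has the basis $fF_1^\sharp,\dots,fF_l^\sharp$, where $\{F_i\}$ is a homogeneous basis of $E$, and $\bbk[\q^*]^Q$ is polynomial. Equation~\eqref{eq:new} gives $\deg\bp=r(r-1-l)$. Thus, for $r>l+1$, the conditions of Theorem~\ref{thm:free} hold although \ctc\ fails.
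\end{ex}

We need the following result of Goto, Nishida, and Watanabe \cite{GNW}. Let $(w_1,w_2,w_3)=(25,72,29)$, and let $\mathfrak p\subset\bbk[X_1,X_2,X_3]$ be the ideal of the curve $\{(\tau^{w_1},\tau^{w_2},\tau^{w_3})\}$. Then the symbolic Rees algebra $\bigoplus_{r\ge0}\mathfrak p^{(r)}t^r$ is not finitely generated. (They state this for the power series ring; the polynomial case follows by completion.) The idea of reducing to this example through a larger torus is borrowed from \cite{CT15}.

\begin{thm}\label{thm:infinite}
There are a product $G$ of special linear groups and a $G$-module $V$ such that $H$ is a torus, $\bbk[V]^G$ is a polynomial ring, and $K$ is generated by covariants, but $\bbk[\q^*]^Q$ is not finitely generated. Hence the centre of the enveloping algebra of $\g\ltimes V^*$ is not finitely generated either.
\end{thm}
\begin{proof}
Let $I=I_1\sqcup I_2\sqcup I_3$, where $|I_j|=w_j$, and put $w=|I|=126$. Take planes $U_{ai}$ for $a\in I$ and $i=1,2,3$, and set
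\[
G_0=\prod_{a,i}SL(U_{ai}),\qquad V_0=\bigoplus_{a\in I}U_{a1}\otimes U_{a2}\otimes U_{a3}.
\]
By \cite[Example 5.2]{PY}, $\bbk[V_0]^{G_0}$ is polynomial and the generic isotropy group is a torus. The same example gives nonzero quadratic covariants $T_{ai}:V_0\to\mathfrak{sl}(U_{ai})$ such that one can take
\[
E=\{\textstyle\sum\lambda_{ai}T_{ai}\mid\lambda_{a1}+\lambda_{a2}+\lambda_{a3}=0\ \text{ for all }a\}.
\]
Regard the $\lambda_{ai}$ as elements of $E^*$. For $\sigma\subset I\times\{1,2,3\}$, put $N_\sigma=\bigoplus_{(a,i)\in\sigma}U_{ai}$. Then $L_\sigma$ is spanned by the $\lambda_{ai}$ with $(a,i)\in\sigma$. For generic $(v_0,z)$, the vector $z$ and the vectors $T_{ai}(v_0)z$, $(a,i)\in\sigma$, are linearly independent. So \eqref{eq:line} holds. Let $\cS$ consist of the sets
\[
\sigma_i=I\times\{i\}\quad(i=1,2,3),\qquad\sigma_{ab}=\{(a,1),(b,2)\}\quad(a\ne b\text{ in the same }I_j).
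\]
Write $m_i$ and $m_{ab}$ for the corresponding exponents. By Proposition~\ref{pr:rees}, it suffices to prove that $\cR$ is not finitely generated.

Let $x_a,y_a$ be the coordinates on $E^*$ with respect to the basis $\lambda_{a1},\lambda_{a2}$. For $\sigma=\sigma_1$, $\sigma_2$, or $\sigma_{ab}$, the function $\deg_\sigma$ is the degree in all the $x_a$, in all the $y_a$, or in $(x_a,y_b)$, respectively. For $\sigma_3$, it is the degree in the $y_a$ when $P$ is written in the variables $x_a-y_a$ and $y_a$. The ring $\cR$ is graded by $\mathbf m$ and by the degrees $n_a$ in the pairs $(x_a,y_a)$. Let $\cR'$ be the sum of the components for which all $n_a$ have a common value $n$ and
\[
m_{ab}=n\ \text{ for all }\sigma_{ab}\in\cS,\qquad m_1+m_2=wn,\qquad m_3\le wn .
\]
If $\cR$ were finitely generated, then so would be $\cR'$, by Gordan's lemma.

Consider such a component, and let $P$ be a combination of the monomials $\prod x_a^{e_a}y_a^{n-e_a}$. The conditions for $\sigma_{ab}$ and $\sigma_{ba}$ say that $e_a=e_b$ in each monomial of $P$. Those for $\sigma_1$ and $\sigma_2$ say that $\sum e_a=m_1$. Together they mean that
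\[
P|_{y=1}=\bar P(X_1,X_2,X_3),\qquad X_j=\textstyle\prod_{a\in I_j}x_a ,
\]
where $\bar P$ is homogeneous of degree $m_1$ for the weights $w_1,w_2,w_3$.

Next, $\deg_{\sigma_3}P$ equals $wn$ minus the order of vanishing of $P|_{y=1}$ at $(1,\dots,1)$. The map $(x_a)\mapsto(X_j)$ is smooth at this point. Hence the condition for $\sigma_3$ says that $\bar P$ vanishes at $(1,1,1)$ to order at least $r=wn-m_3$. By weighted homogeneity, this is equivalent to vanishing to order at least $r$ along the curve, i.e., to $\bar P\in\mathfrak p^{(r)}$.

Thus $Pf^{\mathbf m}\mapsto\bar P\,t^{wn-m_3}$ defines a homomorphism $\cR'\to\bigoplus_{r\ge0}\mathfrak p^{(r)}t^r$. It is onto, because every weighted homogeneous $\bar P\in\mathfrak p^{(r)}$ is obtained for sufficiently large $n$. By \cite{GNW}, $\cR'$ is not finitely generated, and hence neither is $\cR$.
\end{proof}

\appendix
\section{Table of the new cases}\label{s:table}

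\noindent
The table lists the representations of Propositions~\ref{pr:even}--\ref{pr:spin}, with their numbers in \cite[Table 4]{PY}. For each of them, $\bbk[V]^G$ is polynomial and \ctc\ holds. By Theorem~\ref{thm:converse}, $\bbk[\q^*]^Q$ is polynomial and $\q$ satisfies the Kostant criterion.
\[
\begin{array}{c|cccc|c}
\text{Item}&G&V&\dim V&q(V\md G)&\deg F_i\\ \hline\hline
1&SL_{2k}&S^2U\oplus\wedge^2U^*&4k^2&2k^2+k&2,6,\dots,4k-6;\ 3k-2\rule{0pt}{13pt}\\
2&SL_{2k}&S^2U\oplus\wedge^2U&4k^2&2k^2+k&2k\ (k-1\text{ times});\ k\\
4&SL_8&\wedge^3U\oplus U^*&64&36&12,\ 16\\
5&SL_8&\wedge^3U\oplus U&64&38&6,\ 20\\
6&Sp_4{\times}Spin_7&\bbk^4\otimes\Sigma&32&16&6,\ 10\\ \hline
\end{array}
\]

\end{document}
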